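\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{claim}{Claim}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\B}{B_\pi}
\newcommand{\Ba}{B_\pi^1}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Im}{\operatorname{Im}}

\title[Density theorems for bandlimited Lipschitz functions]
{A short proof of the density theorems for bandlimited Lipschitz functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lyubarskii and Ortega-Cerd\`a characterized the interpolating and the sampling
sequences for bandlimited functions with bounded derivative. We give a short
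proof of both characterizations. It needs only textbook facts and Beurling's
theorem on bounded functions and separated sequences, which the original proof
also uses.
\end{abstract}

\maketitle

\section{Introduction}

A bandlimited signal can have bounded slope without having bounded amplitude.
This may happen, for instance, when a bounded bandlimited signal passes through
an ideal filter: the output is in general only in $BMO$, but it is still
Lipschitz \cite[Thm~7]{T11}. The discretization of such signals was studied by
Lyubarskii and Ortega-Cerd\`a in \cite{LO14}. The purpose of this note is to give
a simpler proof of their main result.

Put $\|f\|=\sup_\R|f|$. The Bernstein space $B_\sigma$ consists of the bounded
functions on $\R$ with spectrum in $[-\sigma,\sigma]$, that is, of the entire
functions of exponential type at most $\sigma$ which are bounded on $\R$. It is
closed under differentiation, and its elements satisfy (see \cite{L96})
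\begin{equation}\label{bernstein}
 \|f'\|\le\sigma\|f\|,\qquad |f(z)|\le\|f\|e^{\sigma|\Im z|}.
\end{equation}
The space of bandlimited Lipschitz functions is
\[
 \Ba=\{F:\ F'\in\B\}.
\]
Its bounded elements are exactly the functions in $\B$.

By a sequence we mean a set $\La\subset\R$, without multiplicities. No
discreteness is assumed in advance. The size of a function $a$ on $\La$ is
measured by its divided differences:
\[
 a[x,y]=\frac{a(y)-a(x)}{y-x},\qquad
 \|a\|_\La=\sup_{x,y\in\La,\ x\ne y}|a[x,y]|.
\]

\begin{definition}
$\La$ is \emph{sampling} for $\Ba$ if there is $K>0$ such that
$\|F'\|\le K\|F\|_\La$ for all $F\in\Ba$.
\end{definition}

\begin{definition}
$\La$ is \emph{interpolating} for $\Ba$ if every $a$ with $\|a\|_\La<\infty$ is
the restriction to $\La$ of some $F\in\Ba$.
\end{definition}

In the second case the open mapping theorem, applied modulo constants, gives
$K>0$ such that $F$ can be chosen with $\|F'\|\le K\|a\|_\La$. In both cases we
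call $K$ a \emph{constant} of $\La$.

A sequence is \emph{$\alpha$-separated} if any two of its points are at least
$\alpha$ apart, and \emph{separated} if this holds for some $\alpha>0$. The
Beurling densities are
\begin{align*}
 D^+(\La)&=\lim_{R\to\infty}\sup_{x\in\R}\frac{\#(\La\cap(x,x+R))}{R},\\
 D^-(\La)&=\lim_{R\to\infty}\inf_{x\in\R}\frac{\#(\La\cap(x,x+R))}{R}.
\end{align*}
The main result of \cite{LO14} consists of the following two statements.

\begin{theorem}\label{thm:inter}
$\La$ is interpolating for $\Ba$ if and only if it is the union of two disjoint
separated sequences and $D^+(\La)<1$.
\end{theorem}

\begin{theorem}\label{thm:sampl}
$\La$ is sampling for $\Ba$ if and only if it contains two disjoint separated
sequences $\La_1$, $\La_2$ with $D^-(\La_1\cup\La_2)>1$.
\end{theorem}

We take for granted the classical theorem of Beurling \cite{B89}; see also
\cite[Thm~1]{OU15}.

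\begin{theoremA}
Let $\Gamma\subset\R$ be separated and let $\sigma>0$.
\begin{itemize}
\item[(i)] If there is $C$ such that $\|f\|\le C\sup_\Gamma|f|$ for all
$f\in B_\sigma$, then $D^-(\Gamma)>\sigma/\pi$.
\item[(ii)] The restriction map $B_\sigma\to\ell^\infty(\Gamma)$ is onto if and
only if $D^+(\Gamma)<\sigma/\pi$.
\end{itemize}
\end{theoremA}

All three implications in Theorem~A are also used in \cite{LO14}, which contains
the only earlier proof of Theorems~\ref{thm:inter} and~\ref{thm:sampl} known to
us. The work lies in what Theorem~A does not cover: the functions and the data
may be unbounded, and the nodes may be arbitrarily close. In \cite{LO14} the
necessity in Theorem~\ref{thm:inter} rests on a uniform estimate for adding a
point to an interpolating sequence, obtained from weak limits of translates and
from Theorem~\ref{thm:sampl}. The sufficiency rests on families of sine-type
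functions with prescribed zeros \cite{OS98}, on series of Cauchy integrals, and
on the Logvinenko--Sereda theorem.

None of these tools appears below. Unbounded interpolants are made bounded by a
truncation followed by a convolution (Claim~\ref{cl:trunc}, which is the main
point). Unbounded data are made bounded by the same convolution. A close pair of
nodes is handled by a product of two peak functions. In the sampling theorem,
subtraction of a Newton polynomial replaces the weak limits.

Several ideas are kept from \cite{LO14}. These are the perturbation to a
separated sequence, modelled there on Beurling's stability arguments, the outline
of Claims~\ref{cl:samplnec} and~\ref{cl:perturb}, and the use of Rolle's theorem.
We also keep the splitting into even and odd nodes with half the bandwidth for
each, which is combined there with a device from \cite{BN04}. Convolution is used
in \cite{LO14} to split off a bounded part of a function in $\Ba$ in the study of
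traces at the critical density, a separate question that we do not treat.
Counting zeros by Jensen's formula is the usual route to sampling theorems, see
\cite{B89, GRS20}. The gap condition \eqref{gap} below and divided differences on
clusters are familiar from nonharmonic Fourier series \cite{JTZ97, AI02}.

Theorem~\ref{thm:sampl} is proved in Section~\ref{sect:sampling}. The two halves
of Theorem~\ref{thm:inter} occupy Sections~\ref{sect:nec} and~\ref{sect:suf}.

All our spaces are stable under taking real and imaginary parts on $\R$, so from
now on functions and data are real on $\R$. We fix a real Schwartz function
$\phi\in\B$ with $\int\phi=1$.

\section{Sampling theorem}\label{sect:sampling}

We begin with two remarks on moving the nodes. They serve for both theorems.

\begin{claim}\label{cl:stab}
If $F\in\Ba$, $x\ne y$ and $x'\ne y'$, then
\[
 |F[x,y]-F[x',y']|\le\pi\|F'\|\max(|x-x'|,|y-y'|).
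\]
\end{claim}

\begin{proof}
We have $F[x,y]=\int_0^1F'((1-t)x+ty)\,dt$ and $\|F''\|\le\pi\|F'\|$.
\end{proof}

If $\La$ is the union of two $2\delta$-separated sequences, then two out of any
three of its points lie in the same sequence, so
\begin{equation}\label{gap}
 z-x\ge2\delta\quad\text{whenever $x<y<z$ are in $\La$.}
\end{equation}
Conversely, let \eqref{gap} hold with some $\delta>0$. We then list
$\La=\{\la_k\}$ in increasing order, with $k$ running through an interval of
$\Z$. The even and the odd nodes form two disjoint $2\delta$-separated sequences.
Moreover $\|a\|_\La=\sup_k|a[\la_k,\la_{k+1}]|$, since every $a[\la_i,\la_j]$ is
a convex combination of the numbers $a[\la_k,\la_{k+1}]$.

\begin{claim}\label{cl:sep}
If $\La$ satisfies \eqref{gap}, then there is a sequence $\La^*=\{\la_k^*\}$ with
$|\la_k^*-\la_k|\le\delta$ and $\la_{k+1}^*-\la_k^*\ge\delta$. In particular
$D^\pm(\La^*)=D^\pm(\La)$.
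\end{claim}

\begin{proof}
Put $\la_k^*=\max(\la_k,\la_{k-1}+\delta)$, reading $\la_{k-1}=-\infty$ if
$\la_k$ is the first node. Then $0\le\la_k^*-\la_k\le\delta$ and
\[
 \la_{k+1}^*\ge\max(\la_{k-1}+2\delta,\la_k+\delta)=\la_k^*+\delta.\qedhere
\]
\end{proof}

\begin{claim}\label{cl:samplnec}
The condition in Theorem~\ref{thm:sampl} is necessary.
\end{claim}

\begin{proof}
Let $\La$ be sampling with constant $K$ and put $\delta=1/(6\pi K)$. Take a
maximal $2\delta$-separated subset $\La_1$ of $\La$, and then a maximal
$2\delta$-separated subset $\La_2$ of $\La\setminus\La_1$. Their union $\Sigma$
satisfies \eqref{gap}. Let $\Sigma^*$ be given by Claim~\ref{cl:sep}.

By maximality, each point of $\La\setminus\Sigma$ is within $2\delta$ of two
different points of $\Sigma$. Hence any two distinct points of $\La$ can be moved
to distinct points of $\Sigma$, and from there to distinct points of $\Sigma^*$,
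each travelling at most $3\delta$ in all. By Claim~\ref{cl:stab}, for $f\in\B$,
\[
 \|f'\|\le K\|f\|_\La\le K\|f\|_{\Sigma^*}+\tfrac12\|f'\|.
\]
Since $\Sigma^*$ is $\delta$-separated, this gives
\[
 \|f'\|\le C\sup_{\Sigma^*}|f|,\qquad C=4K/\delta .
\]
For $f=\phi(\cdot-\xi)$ the left side is a positive number independent of $\xi$.
As $\phi$ tends to zero at infinity, there is $R$ with $\dist(\xi,\Sigma^*)\le R$
for all $\xi\in\R$. Therefore
\[
 \|f\|\le\sup_{\Sigma^*}|f|+R\|f'\|\le(1+RC)\sup_{\Sigma^*}|f|,\qquad f\in\B,
\]
and Theorem~A(i) yields $D^-(\Sigma)=D^-(\Sigma^*)>1$.
\end{proof}

\begin{claim}
The condition in Theorem~\ref{thm:sampl} is sufficient.
\end{claim}

\begin{proof}
Adding points to a sampling sequence keeps it sampling, so we may assume that
$\La$ satisfies \eqref{gap} and $D^-(\La)>1$. Choose $d>1$ and $r>0$ such that,
for $t\ge r$, every interval of length $2t$ contains at least $2dt+1$ points of
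$\La$. Then fix $R>r$ with
\begin{equation}\label{choiceR}
 2d(R-r)>2R+\log4.
\end{equation}
Let $F\in\Ba$ and $\|F'\|=1$. We bound $\eps=\|F\|_\La$ from below in terms of
$R$ and $\delta$ only. Translating $F$ and $\La$ together, we may assume that
$|F'(0)|\ge3/4$.

Let $x_0<\dots<x_n$ be the points of $\La\cap[-R,R]$, so that
$n\le 2R/\delta+1$. The polynomial interpolating $F$ at these points is, in
Newton's form,
\[
 P(z)=F(x_0)+\sum_{j=1}^nF[x_0,\dots,x_j]\,(z-x_0)\cdots(z-x_{j-1}),
\]
where
\[
 F[x_i,\dots,x_{i+j}]=
 \frac{F[x_{i+1},\dots,x_{i+j}]-F[x_i,\dots,x_{i+j-1}]}{x_{i+j}-x_i}.
\]
For $j\ge2$ the denominator is at least $2\delta$. By induction, the differences
of order $j\ge1$ are at most $\eps\delta^{1-j}$ in modulus. Thus
$|P'(z)|\le C\eps$ for $|z|\le R$, with $C=C(R,\delta)$.

Suppose that $C\eps\le1/4$ and put $g=F'-P'$. Then $|g(0)|\ge1/2$ and, by
\eqref{bernstein}, $|g(z)|\le2e^{\pi|\Im z|}$ for $|z|\le R$. By Rolle's theorem
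$g$ has a zero in each interval $(x_i,x_{i+1})$. So the number $N(t)$ of its
zeros in $|z|\le t$ is at least $2dt$ for $r\le t\le R$. Jensen's formula gives
\[
 2d(R-r)\le\int_0^R\frac{N(t)}t\,dt
 =\frac1{2\pi}\int_0^{2\pi}\log\frac{|g(Re^{i\theta})|}{|g(0)|}\,d\theta
 \le2R+\log4,
\]
contrary to \eqref{choiceR}. Hence $\eps>1/(4C)$, and $\La$ is sampling.
\end{proof}

\section{Interpolating sequences. Necessity.}\label{sect:nec}

We first separate the nodes and then make the interpolants bounded. In both steps
an approximate solution is enough, by the usual principle of successive
approximations:
\begin{quote}
Let $Q:X\to Y$ be a bounded linear map of Banach spaces. Suppose that for each
$y$ with $\|y\|_Y\le1$ there is $x$ with $\|x\|_X\le C$ and $\|y-Qx\|_Y\le1/2$.
Then $Q$ is onto.
\end{quote}
Indeed, one applies the hypothesis to the successive errors and sums a geometric
series.

\begin{claim}\label{cl:perturb}
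Let $\La$ be interpolating for $\Ba$ with constant $K$. Then \eqref{gap} holds
with $\delta=1/(2\pi K)$, and the corresponding sequence $\La^*$ is interpolating
for $\Ba$.
\end{claim}

\begin{proof}
Given $x<y<z$ in $\La$, interpolate the data $\la\mapsto|\la-y|$ by $F\in\Ba$
with $\|F'\|\le K$. Claim~\ref{cl:stab} gives
\[
 2=F[y,z]-F[x,y]\le\pi K(z-x),
\]
which implies \eqref{gap}.

Now let $a$ be a function on $\La^*$ with $\|a\|_{\La^*}\le1$. Since $\La$ is
interpolating, there is $F\in\Ba$ with $\|F'\|\le K$ and
$F[\la_k,\la_{k+1}]=a[\la_k^*,\la_{k+1}^*]$ for all $k$. By Claim~\ref{cl:stab},
\[
 \|a-F\|_{\La^*}=\sup_k\bigl|F[\la_k,\la_{k+1}]-F[\la_k^*,\la_{k+1}^*]\bigr|
 \le\pi K\delta=\tfrac12 .
\]
Successive approximations, applied modulo constants, finish the proof.
\end{proof}

Next we observe that every Lipschitz function is at a bounded distance from a
bandlimited one. Precisely, if $U:\R\to\R$ is $L$-Lipschitz, then
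\begin{equation}\label{smooth}
 U*\phi\in\Ba,\qquad \|U-U*\phi\|\le L\int_\R|t\phi(t)|\,dt.
\end{equation}
The first assertion holds because $(U*\phi)'=U'*\phi$ is bounded and has spectrum
in $[-\pi,\pi]$. The second follows by integrating $U(x)-U(x-t)$ against
$\phi(t)$.

\begin{claim}\label{cl:trunc}
If $\Gamma$ is separated and interpolating for $\Ba$, then the restriction map
$\B\to\ell^\infty(\Gamma)$ is onto.
\end{claim}

\begin{proof}
Let $|b|\le1$ on $\Gamma$. By the two hypotheses there is $F\in\Ba$ with
$F|_\Gamma=b$ and $\|F'\|\le L$, where $L$ does not depend on $b$. Write
$s_+=\max(s,0)$. By dominated convergence we can fix $T>0$, depending only on $L$
and $\phi$, such that
\[
 \int_\R(1+L|t|-T)_+\,|\phi(t)|\,dt\le\tfrac12 .
\]
We take the part of $F$ that exceeds the level $T$, smooth it, and subtract it:
\[
 U=\sgn(F)\,(|F|-T)_+,\qquad f=F-U*\phi .
\]
The function $U$ is $L$-Lipschitz and $|F-U|\le T$. So by \eqref{smooth} the
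function $f=(F-U)+(U-U*\phi)$ belongs to $\B$, with a bound on $\|f\|$ that does
not depend on $b$. On the other hand, for $\gamma\in\Gamma$ we have
$|F(\gamma-t)|\le1+L|t|$, whence
\[
 |b(\gamma)-f(\gamma)|=|U*\phi(\gamma)|
 \le\int_\R(1+L|t|-T)_+\,|\phi(t)|\,dt\le\tfrac12 .
\]
We conclude by successive approximations.
\end{proof}

If $\La$ is interpolating for $\Ba$, then by Claim~\ref{cl:perturb} it is the
union of two disjoint separated sequences, and Claim~\ref{cl:trunc} applies to
$\La^*$. Theorem~A(ii) gives $D^+(\La)=D^+(\La^*)<1$. This proves the necessity
in Theorem~\ref{thm:inter}.

\section{Interpolating sequences. Sufficiency.}\label{sect:suf}

Let $\La=\{\la_k\}$ satisfy \eqref{gap} and $D^+(\La)<1$. We shall set aside the
right node of each very close pair, interpolate on the remaining nodes, and then
correct the values at those set aside.

\medskip
\noindent\emph{Peak functions:}
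The even nodes and the odd nodes form separated sequences, each of upper density
$D^+(\La)/2$. Choose $\sigma<\pi/2$ with $D^+(\La)/2<\sigma/\pi$. By
Theorem~A(ii) and the open mapping theorem there are uniformly bounded functions
$v_k\in B_\sigma$ such that $v_k(\la_k)=1$ and $v_k$ vanishes at all other nodes
of the same parity. With $2\tau=\pi/2-\sigma$ put
\[
 u_k(z)=v_k(z)\left(\frac{\sin\tau(z-\la_k)}{\tau(z-\la_k)}\right)^2 .
\]
Then $u_k\in B_{\pi/2}$ has the same two properties and, with $C$ independent of
$k$,
\begin{equation}\label{decay}
 |u_k(x)|\le\frac{C}{1+(x-\la_k)^2},\qquad x\in\R.
\end{equation}
By \eqref{bernstein} the derivatives $u_k'$ are uniformly bounded. Hence there is
$\eta\in(0,\delta)$, independent of $k$, such that $u_k(x)\ge1/2$ for
$|x-\la_k|\le\eta$.

\medskip
\noindent\emph{Close pairs:}
Let
\[
 J=\{k:\ \la_k-\la_{k-1}<\eta\},\qquad \Gamma=\{\la_k:\ k\notin J\}.
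\]
The sequence $\Gamma$ is $\eta$-separated and $D^+(\Gamma)<1$. If $k\in J$, then
$\la_{k-1}\in\Gamma$ by \eqref{gap}. For $k\in J$ define
\[
 w_k(z)=\frac{(z-\la_{k-1})\,u_{k-1}(z)\,u_k(z)}{u_{k-1}(\la_k)}.
\]
The first two factors annihilate all nodes of the parity of $k-1$, and the third
annihilates all the other nodes except $\la_k$. Thus
\begin{equation}\label{values}
 w_k(\la_k)=\la_k-\la_{k-1},\qquad w_k(\la_j)=0\quad(j\ne k).
\end{equation}
The denominator of $w_k$ is at least $1/2$, and $|(x-\la_{k-1})u_{k-1}(x)|\le C$
by \eqref{decay}. So $|w_k|\le2C|u_k|$ on $\R$. It follows that $w_k\in\B$ and,
by \eqref{gap} and \eqref{decay}, that $\sum_{k\in J}|w_k|$ is bounded on $\R$.

Consequently, if the coefficients $c_k$ are bounded, the partial sums of
$\sum_{k\in J}c_kw_k$ are bounded in $\B$ and converge pointwise on $\R$. By
\eqref{bernstein} and Vitali's theorem, the sum belongs to $\B$.

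\medskip
\noindent\emph{The interpolant:}
Let $\|a\|_\La<\infty$. Extend $a$ piecewise linearly to a Lipschitz function $U$
on $\R$. By \eqref{smooth} the function $U-U*\phi$ is bounded, so by
Theorem~A(ii) it agrees on $\Gamma$ with some $f\in\B$. Then $G=U*\phi+f$ belongs
to $\Ba$ and equals $a$ on $\Gamma$. For $k\in J$ we have $\la_{k-1}\in\Gamma$,
and therefore the numbers
\[
 c_k=\frac{a(\la_k)-G(\la_k)}{\la_k-\la_{k-1}}=(a-G)[\la_{k-1},\la_k]
\]
satisfy $|c_k|\le\|a\|_\La+\|G'\|$. Hence
\[
 F=G+\sum_{k\in J}c_kw_k
\]
belongs to $\Ba$, and $F=a$ on $\La$ by \eqref{values}. The proof of
Theorem~\ref{thm:inter} is complete. \qed

\end{document}
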